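\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}

\begin{document}

\title{\bf\Large High multiplicity for an indefinite problem in population
dynamics: a proof by the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Steady states of a migration-selection model in a one-dimensional habitat solve
$u''+(\lambda a^{+}(t)-\mu a^{-}(t))g(u)=0$, where $g$ vanishes at $0$ and $1$,
is positive in between and is superlinear at zero. Feltrin and Sovrano proved
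that, when $a$ has two positive humps separated by a negative one, the Dirichlet,
Neumann and mixed problems have eight positive solutions for $\lambda$ and then
$\mu$ large. We give a short proof of their theorem under its original
hypotheses. It uses one shooting parameter, one integral estimate and the
intermediate value theorem. The same lines yield $3^{m}-1$ positive solutions
for $m\geq2$ positive humps, a result previously obtained by degree theory.
\end{abstract}

\section{Introduction}\label{section-1}

In a classical model of population genetics (cf.~\cite{Fl-75}), the stationary
frequency $u$ of an allele subject to migration and selection solves
\begin{equation}\label{eq-pde}
-\Delta u=\lambda w(x)g(u)
\end{equation}
in a bounded habitat. The weight $w$ is positive where the allele is favored and
negative where it is penalized, and for this reason the problem is called
\emph{indefinite}. The nonlinearity $g\colon[0,1]\to\mathbb{R}$ satisfies
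\[
g(0)=g(1)=0,\qquad g(\xi)>0\quad\text{for } 0<\xi<1. \tag*{$(g_{*})$}
\]
A recessive allele corresponds to $g(\xi)=\xi^{2}(1-\xi)$, which motivates the
further condition
\[
\lim_{\xi\to0^{+}}\frac{g(\xi)}{\xi}=0. \tag*{$(g_{0})$}
\]
For such nonlinearities and large $\lambda$, two positive solutions of
\eqref{eq-pde} were found by Rabinowitz \cite{Ra-73} in the Dirichlet case. Lou,
Ni and Su \cite{LoNiSu-10} found two in the Neumann case, under additional
assumptions that include $\int w<0$.

In one dimension, more solutions appear when a strongly unfavorable region splits
the favorable one. Write $t$ for the space variable and $a^{\pm}$ for the positive
and negative parts of a weight $a$. For $\lambda,\mu>0$ consider
\[
\begin{cases}
\,u''+\bigl(\lambda a^{+}(t)-\mu a^{-}(t)\bigr)g(u)=0,\quad t\in[0,T],\\
\,\mathcal{B}_{0}u=\mathcal{B}_{T}u=0,
\end{cases}
\tag*{$(\mathscr{P}_{\lambda,\mu})$}
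\]
where $\mathcal{B}_{0}u$ is either $u(0)$ or $u'(0)$, and $\mathcal{B}_{T}u$ is
either $u(T)$ or $u'(T)$. Solutions belong to $W^{2,1}(0,T)$ and satisfy the
equation almost everywhere. We call a solution \emph{positive} if $0<u<1$ on
$\oo{0,T}$, so the constant $1$ is never counted. We write $a\succ0$ on an
interval if $a\geq0$ a.e.\ there and $a>0$ on a subset of positive measure, and
$a\prec0$ if $-a\succ0$. The main theorem of \cite{FeSo-18} is the following.

\begin{theorem}[Feltrin and Sovrano, 2018]\label{th-FS}
Let $g\colon[0,1]\to\mathbb{R}$ be locally Lipschitz continuous and satisfy
$(g_{*})$ and $(g_{0})$. Let $a\in L^{1}(0,T)$ and $0<\sigma<\tau<T$ be such that
$a\succ0$ on $[0,\sigma]$, $a\prec0$ on $[\sigma,\tau]$ and $a\succ0$ on
$[\tau,T]$. Then there is $\lambda^{*}>0$, and for each $\lambda>\lambda^{*}$
there is $\mu^{*}(\lambda)>0$, such that $(\mathscr{P}_{\lambda,\mu})$ has at
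least eight positive solutions whenever $\mu>\mu^{*}(\lambda)$.
\end{theorem}

We know of two approaches to this result. The one in \cite{FeSo-18} shoots from
both ends of $[0,T]$, builds three continua in the phase-plane from each side,
and intersects them. It rests on seven lemmas about Cauchy problems, on their
mirror images and, at a Dirichlet end, on the theorem of Rabinowitz. The second
is due to Boscaggin, Feltrin and Sovrano \cite{BoFeSo-20}, who compute Mawhin's
coincidence degree on a family of open sets by means of a priori estimates along
two homotopies. They obtain $3^{m}-1$ solutions for $m$ positive humps, as
conjectured in \cite{FeSo-18}, under periodic, Dirichlet or Neumann conditions.
In addition, the Neumann problem with $g(\xi)=\xi^{2}(1-\xi)$ and a symmetric
step weight is analyzed through time-maps in \cite{FeSoTe-22}.

The purpose of this note is to prove Theorem~\ref{th-FS} without planar topology,
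degree theory or any earlier existence result for boundary value problems. We
shoot from $t=0$ only, and on each positive hump we record a single number, the
maximum of the solution. If this maximum is $1/2$, the solution leaves $[0,1]$
downwards. If it equals a suitable small number $2\varepsilon$, the solution
leaves $[0,1]$ upwards before the next positive hump or, on the last hump, ends
with positive value and slope. Neither conclusion requires us to keep track of
the point $(u,u')$ at which the solution enters the hump. A continuous function
that goes from $0$ to $1$ takes the value $2\varepsilon$ and later the value
$1/2$. Hence each hump turns an alternation ``low, high'' of shooting parameters
into ``low, high, low, high'', and two humps give eight solutions. Since all
humps are treated alike, we write the proof for any number $m\geq2$ of them.

Several ingredients come from earlier work. The extension of $g$ by zero and the
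trapping property in Remark~\ref{rem-trap} are taken from \cite{FeSo-18}, whose
Section~3 also predicts, on numerical grounds, a tripling at each hump. Shooting
across successive humps was used for superlinear problems by Gaudenzi, Habets and
Zanolin \cite{GaHaZa-04} and by Boscaggin, Dambrosio and Papini \cite{BoDaPa-17}.
The latter paper iterates a lemma on paths crossing a planar rectangle, and its
proof includes a backward estimate on a negative hump, as ours does. Classifying
solutions by their maxima on the positive humps is the basis of the degree
computations in \cite{BoFeSo-20,BoFeZa-18,FeZa-15}, and part~(i) of
Lemma~\ref{lem-exit} is a version of the lemma in
\cite[Section~2.2]{BoFeSo-20}. What we add is the use of these maxima as
functions of the shooting parameter, which Proposition~\ref{prop-small} makes
possible, and the observation that one estimate provides both $\lambda^{*}$ and
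$\mu^{*}(\lambda)$.

\medskip

Section~\ref{section-2} contains the proof, except for one integration by parts
which is carried out in the Appendix. Section~\ref{section-3} comments on the
constants and on the scope of the method.

\section{Multiplicity of positive solutions}\label{section-2}

From now on $g$ is as in Theorem~\ref{th-FS}, and $a\in L^{1}(0,T)$ satisfies
\begin{itemize}
\item[$(a_{*})$] \textit{there are $m\geq2$ and
$0=\tau_{1}<\sigma_{1}<\dots<\tau_{m}<\sigma_{m}=T$ such that $a\succ0$ on
$I_{i}:=[\tau_{i},\sigma_{i}]$ for $1\leq i\leq m$, and $a\prec0$ on
$J_{i}:=[\sigma_{i},\tau_{i+1}]$ for $1\leq i\leq m-1$.}
\end{itemize}
Theorem~\ref{th-FS} concerns the case $m=2$. We put $g=0$ outside $[0,1]$, so
that $g$ is bounded and Lipschitz continuous on $\mathbb{R}$. Cauchy problems for
\begin{equation}\label{eq-ode}
u''+\bigl(\lambda a^{+}(t)-\mu a^{-}(t)\bigr)g(u)=0
\end{equation}
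then have unique solutions on $[0,T]$, which depend continuously on the data in
the $\mathcal{C}^{1}$-norm. Every solution is concave on each $I_{i}$ and convex
on each $J_{i}$.

For $s\geq0$, let $u_{s}$ be the solution of \eqref{eq-ode} with
\[
\bigl(u_{s}(0),u_{s}'(0)\bigr)=
\begin{cases}
(0,s)&\text{if }\mathcal{B}_{0}u=u(0),\\
(s,0)&\text{if }\mathcal{B}_{0}u=u'(0).
\end{cases}
\]
In both cases $\mathcal{B}_{0}u_{s}=0$, $u_{s}'(0)\geq0$ and $u_{0}\equiv0$. The
functions
\[
B(s):=\mathcal{B}_{T}u_{s},\qquad M_{i}(s):=\max_{I_{i}}u_{s}\quad(1\leq i\leq m)
\]
are continuous, and we look for zeros of $B$.

\subsection{Analysis of the Cauchy problem}\label{section-2.1}

We first note that a solution which has left $[0,1]$ does not come back.

\begin{remark}\label{rem-trap}
Let $u$ solve \eqref{eq-ode} with $0\leq u(0)\leq1$. Then
\begin{align*}
u(t_{0})<0\quad&\Longrightarrow\quad u<0\ \text{ and }\ u'<0\ \text{ on }[t_{0},T],\\
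u(t_{0})>1\quad&\Longrightarrow\quad u>1\ \text{ and }\ u'>0\ \text{ on }[t_{0},T].
\end{align*}
Indeed, $u$ is affine on any connected component of $\{u<0\}$ and vanishes at its
left endpoint. So the slope is negative and the component contains $T$. The set
$\{u>1\}$ is treated in the same way. \hfill$\lhd$
\end{remark}

The next lemma, proved in the Appendix, says when a solution must leave $[0,1]$.

\begin{lemma}\label{lem-exit}
For every $\varepsilon\in\oc{0,1/2}$ there is $\Lambda(\varepsilon)>0$, depending
only on $\varepsilon$, $a$ and $g$, such that every solution $u$ of
\eqref{eq-ode} has the following properties.
\begin{itemize}
\item[\rm(i)] If $\lambda>\Lambda(\varepsilon)$ and
$\varepsilon\leq\max_{I_{i}}u\leq1-\varepsilon$, then $u<0$ somewhere in $I_{i}$.
\item[\rm(ii)] If $\mu>\Lambda(\varepsilon)$ and
$\varepsilon\leq\min_{J_{i}}u\leq1-\varepsilon$, then $u>1$ somewhere in $J_{i}$.
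\end{itemize}
\end{lemma}

We can now choose all the constants. Fix $\lambda>\lambda^{*}:=\Lambda(1/2)$. By
$(g_{0})$ and the continuity of $g$ at $1$, there is $\varepsilon\in\oo{0,1/4}$
such that
\begin{align}
\lambda\|a\|_{L^{1}}\,g(\xi)&\leq\varepsilon/T
 &&\text{for all }\xi\leq2\varepsilon,\label{eq-near0}\\
\lambda\|a\|_{L^{1}}\,g(\xi)&\leq1/(2T)
 &&\text{for all }\xi\geq1-\varepsilon.\label{eq-near1}
\end{align}
Finally, fix $\mu>\mu^{*}(\lambda):=\Lambda(\varepsilon)$. These values of
$\lambda$, $\varepsilon$ and $\mu$ are kept for the rest of the section. The
first proposition determines the range of the shooting parameter.

\begin{proposition}\label{prop-S}
There is $S>0$ such that $u_{S}(0)<1$, $u_{S}(\sigma_{1})=1-\varepsilon$, and
$u_{S}>1$ somewhere in $J_{1}$.
\end{proposition}

\begin{proof}
We have $u_{0}(\sigma_{1})=0$, and $u_{s}(\sigma_{1})\to+\infty$ as $s\to+\infty$
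because $\int_{I_{1}}|u_{s}''|\leq\lambda\|a\|_{L^{1}}\max g$. So there is $S>0$
such that $u:=u_{S}$ satisfies $u(\sigma_{1})=1-\varepsilon$. Moreover $u(0)<1$,
since otherwise uniqueness would give $u(t)=u(0)+u'(0)t\geq1$ for all $t$.

Let $t_{0}$ be a maximum point of $u$ on $I_{1}$. Then $u'(t_{0})\geq0$ (also if
$t_{0}=0$), and $u\geq1-\varepsilon$ on $[t_{0},\sigma_{1}]$ by concavity.
Integrating \eqref{eq-ode} over $[t_{0},\sigma_{1}]$ and using \eqref{eq-near1},
we get $u'(\sigma_{1})\geq-1/(2T)$. By convexity,
$u\geq1-\varepsilon-1/2>\varepsilon$ on $J_{1}$. As
$u(\sigma_{1})=1-\varepsilon$, Lemma~\ref{lem-exit}(ii) applies on $J_{1}$.
\end{proof}

For every $s\in[0,S]$ we have $0\leq u_{s}(0)\leq u_{S}(0)<1$, so
Remark~\ref{rem-trap} applies to $u_{s}$. The second proposition describes the
solutions whose maximum on a positive hump is $2\varepsilon$.

\begin{proposition}\label{prop-small}
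Let $s\in[0,S]$ and suppose that $M_{i}(s)=2\varepsilon$.
\begin{itemize}
\item[\rm(a)] If $i>1$, then $u_{s}'>0$ on $I_{i}$.
\item[\rm(b)] If $i<m$, then $u_{s}>1$ somewhere in $J_{i}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $u=u_{s}$ and take $t_{0}\in I_{i}$ with $u(t_{0})=2\varepsilon$. By
\eqref{eq-near0}, $u'$ varies by at most $\varepsilon/T$ on $I_{i}$. At both
endpoints of $I_{i}$ we have $u\leq2\varepsilon<1-\varepsilon$. Hence, to apply
Lemma~\ref{lem-exit}(ii) on $J_{i-1}$ or on $J_{i}$, it suffices to show that
$u\geq\varepsilon$ there.

(a) Suppose that $u'\leq0$ at some point of $I_{i}$. Then $u'\leq\varepsilon/T$
on $I_{i}$ and, by convexity, on $J_{i-1}$. Integrating backward from $t_{0}$, we
find $u\geq\varepsilon$ on $J_{i-1}$. Thus $u>1$ somewhere in $J_{i-1}$, and
Remark~\ref{rem-trap} gives $u(t_{0})>1$, a contradiction.

(b) We have $u'(\tau_{i})\geq0$, by (a) if $i>1$ and by the initial condition if
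$i=1$. Then $u'\geq-\varepsilon/T$ on $I_{i}$ and, by convexity, on $J_{i}$.
Integrating forward from $t_{0}$, we find $u\geq\varepsilon$ on $J_{i}$. Thus
$u>1$ somewhere in $J_{i}$.
\end{proof}

\subsection{Main result}\label{section-2.2}

It remains to count sign changes of $B$. For $m=2$ the following statement is
Theorem~\ref{th-FS}.

\begin{theorem}\label{th-main}
Let $g\colon[0,1]\to\mathbb{R}$ be locally Lipschitz continuous and satisfy
$(g_{*})$ and $(g_{0})$, and let $a\in L^{1}(0,T)$ satisfy $(a_{*})$. Let
$\lambda^{*}$ and $\mu^{*}(\lambda)$ be as in Section~\ref{section-2.1}. If
$\lambda>\lambda^{*}$ and $\mu>\mu^{*}(\lambda)$, then
$(\mathscr{P}_{\lambda,\mu})$ has at least $3^{m}-1$ positive solutions, for each
of the four choices of boundary conditions.
\end{theorem}

\begin{proof}
For $0\leq i\leq m$ define the sets of ``low'' and ``high'' parameters
\begin{align*}
L_{i}&:=\bigl\{s\in[0,S]\colon B(s)<0\text{ and }M_{j}(s)<2\varepsilon
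 \text{ for all }j>i\bigr\}\cup\{0\},\\
H_{i}&:=\bigl\{s\in[0,S]\colon B(s)>0\text{ and }M_{j}(s)>1/2
 \text{ for all }j>i\bigr\}.
\end{align*}
Both sets increase with $i$. We have $0\in L_{0}$, and $S\in H_{0}$ by
Proposition~\ref{prop-S} and Remark~\ref{rem-trap}. Moreover, for $s\in[0,S]$ and
$1\leq i\leq m$,
\begin{equation}\label{eq-key}
M_{i}(s)=1/2\ \Longrightarrow\ s\in L_{i},\qquad\quad
M_{i}(s)=2\varepsilon\ \Longrightarrow\ s\in H_{i}.
\end{equation}
The first implication follows from Lemma~\ref{lem-exit}(i) and
Remark~\ref{rem-trap}, since $\lambda>\Lambda(1/2)$. For $i<m$, the second
follows from Proposition~\ref{prop-small}(b) and Remark~\ref{rem-trap}. For
$i=m$, Proposition~\ref{prop-small}(a) gives $u_{s}'(T)>0$ and
$u_{s}(T)=2\varepsilon$, so that $B(s)>0$.

We claim that for each $i=0,\dots,m$ there are points
\[
0=s_{0}<s_{1}<\dots<s_{3^{i}}=S
\]
with $s_{k}\in L_{i}$ for $k$ even and $s_{k}\in H_{i}$ for $k$ odd. This holds
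for $i=0$. Assume it for $i-1$, and let $p\in L_{i-1}$ and $q\in H_{i-1}$ be two
consecutive points, in either order. Then
\[
M_{i}(p)<2\varepsilon<1/2<M_{i}(q).
\]
The intermediate value theorem gives $\hat q$ strictly between $p$ and $q$ with
$M_{i}(\hat q)=2\varepsilon$, and then $\hat p$ strictly between $\hat q$ and $q$
with $M_{i}(\hat p)=1/2$. By \eqref{eq-key}, the points $p,\hat q,\hat p,q$ lie
alternately in $L_{i}$ and $H_{i}$. Dividing each of the $3^{i-1}$ intervals into
three in this way proves the claim.

For $i=m$, the numbers $B(s_{1}),\dots,B(s_{3^{m}})$ are nonzero and alternate in
sign. Hence $B$ has at least $3^{m}-1$ zeros in $\oo{0,S}$. Let $s$ be one of
them. Then $0\leq u_{s}\leq1$, for otherwise Remark~\ref{rem-trap} would give
$B(s)\neq0$. If $u_{s}$ took the value $0$ or $1$ in $\oo{0,T}$, its derivative
would vanish there, and uniqueness would give $u_{s}\equiv0$ or $u_{s}\equiv1$.
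This is impossible, because $s>0$ and $u_{s}(0)<1$. So $u_{s}$ is a positive
solution of $(\mathscr{P}_{\lambda,\mu})$. Different zeros of $B$ correspond to
different initial data, hence to different solutions.
\end{proof}

\section{Discussion: an example and the scope of the method}\label{section-3}

The thresholds are explicit and do not depend on the boundary conditions. As an
example, take $g(\xi)=\xi^{2}(1-\xi)$. The function $\gamma$ of the Appendix then
satisfies $\gamma(\xi)\geq\xi^{2}/2$, so \eqref{eq-Lambda} gives
$\Lambda(\varepsilon)\leq C\varepsilon^{-2}$, with $C$ depending only on $a$. For
large $\lambda$, the value $\varepsilon=1/(4\lambda T\|a\|_{L^{1}})$ is less than
$1/4$ and satisfies \eqref{eq-near0} and \eqref{eq-near1}. Thus one can take
$\mu^{*}(\lambda)=O(\lambda^{2})$ for every weight satisfying $(a_{*})$. We do
not claim that this rate is sharp.

The proof applies unchanged to the Sturm--Liouville conditions
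\[
\alpha_{0}u(0)-\beta_{0}u'(0)=0,\qquad\alpha_{1}u(T)+\beta_{1}u'(T)=0,
\]
where $\alpha_{k},\beta_{k}\geq0$ and $\alpha_{k}+\beta_{k}>0$. One shoots from
$(s\beta_{0},s\alpha_{0})$ and sets $B(s)=\alpha_{1}u_{s}(T)+\beta_{1}u_{s}'(T)$.
On the other hand, the method needs separated boundary conditions and uniqueness
for Cauchy problems. It therefore does not recover the results of
\cite{BoFeSo-20} on periodic solutions or on non-Lipschitz nonlinearities, which
lie outside Theorem~\ref{th-FS}.

\appendix
\section{Appendix: the technical lemma}\label{appendix-A}

The substitution $u\mapsto1-u$ exchanges the two parts of Lemma~\ref{lem-exit},
so we prove them together.

\begin{proof}[Proof of Lemma~\ref{lem-exit}]
For $0\leq\xi\leq1/2$ let $\gamma(\xi):=\min_{[\xi,1-\xi]}g$. This function is
nondecreasing, and it is positive for $\xi>0$. If $K=[\alpha,\beta]$ is one of
the intervals $I_{i}$, $J_{i}$, let $d_{K}(t):=\min\{t-\alpha,\beta-t\}/T$. Set
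\begin{equation}\label{eq-Lambda}
c_{K}:=\int_{K}|a(t)|\,\gamma\bigl(\varepsilon d_{K}(t)\bigr)\,d_{K}(t)\,dt,
\qquad
\Lambda(\varepsilon):=\max_{K}\frac{2}{T\,c_{K}}.
\end{equation}
Each $c_{K}$ is positive by $(a_{*})$.

Put $(K,v,\nu)=(I_{i},u,\lambda)$ in case (i), and $(K,v,\nu)=(J_{i},1-u,\mu)$ in
case (ii). In both cases
\[
-v''=\nu\,|a|\,g(u)\geq0\ \text{ a.e.\ on }K,\qquad
\varepsilon\leq\max_{K}v\leq1-\varepsilon,\qquad\nu>\Lambda(\varepsilon),
\]
and we must show that $v<0$ somewhere in $K$. Suppose instead that $v\geq0$ on
$K$. Being concave, $v$ lies above the chords that join a highest point of its
graph to the two ends of the graph, so $v\geq\varepsilon d_{K}$. Also
$v\leq1-\varepsilon\leq1-\varepsilon d_{K}$. In either case
$\varepsilon d_{K}\leq u\leq1-\varepsilon d_{K}$, and so
$g(u)\geq\gamma(\varepsilon d_{K})$ on $K$. We multiply the equation for $v$ by
$d_{K}$ and integrate by parts:
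\[
\nu\,c_{K}\leq-\int_{K}v''d_{K}\,dt=\int_{K}v'd_{K}'\,dt
=\frac{2v\bigl(\frac{\alpha+\beta}{2}\bigr)-v(\alpha)-v(\beta)}{T}
\leq\frac{2}{T}.
\]
This contradicts $\nu>\Lambda(\varepsilon)$.
\end{proof}

\end{document}
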